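\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Prec}{\mathrm{Prec}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\AUC}{\mathrm{AUC}}

\begin{document}
\title{Ranking the Best Instances in Quasi-Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the computational cost of bipartite ranking when the labels are
arbitrary and the benchmark is the best linear or additive scoring function.
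For classification in dimension $d$ at accuracy $\eps$, statistical query
algorithms need time $d^{\Omega(1/\eps^2)}$ even under Gaussian data. We show
that ranking is much easier. Suppose that the features are independent, with any
marginals, or that they form a subgaussian vector perturbed by Gaussian noise.
Then the best AUC can be matched in time $(d/\eps)^{O(\log(1/\eps))}$. Focusing
on the best instances keeps the cost quasi-polynomial. The exponent is
$k\cdot\mathrm{polylog}(N/\eps)$ for the precision at $k$ in a list of $N$
instances, and $\mathrm{polylog}(N/\eps)$ for the Discounted Cumulative Gain. The
reason is that the probability of entering the top of a list is a function of
low degree, with a bound free of the dimension. Statistical query lower bounds
show that the exponent for the AUC is optimal, that the dependence on $k$ is
optimal up to logarithms, and that a sharp cut-off at a fixed rate of best
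instances is as hard as classification.

\medskip
\noindent {\bf Keywords:} Ranking, AUC, precision at the top, agnostic learning,
Efron--Stein decomposition, statistical queries.

\noindent {\bf Running title:} Ranking in quasi-polynomial time
\end{abstract}

\section{Introduction}

A ranking is judged by its first few lines. A search engine displays ten
documents out of a million, a lender serves the applicants with the best
scorecards, and a text generator returns the best of $N$ drafts. Cl\'emen\c{c}on
and Vayatis \cite{CV07} formalized this concern in the bipartite setup. They
restricted the Area Under the ROC Curve (AUC) to a fixed proportion $u_0$ of top
instances and bounded the error of empirical risk minimization. They singled out
as open the theory of criteria which discount the ranks gradually, such as the
Discounted Cumulative Gain (DCG) of \cite{JK00}, and they raised the question of
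efficient algorithms. The statistical side has since been developed
\cite{CLV08,Rud09,CLV21}, but it rests on optimizing a discontinuous empirical
criterion. Here we ask how much \emph{computation} is needed to match the best
scoring function in a class, when nothing is assumed about the labels.

The available answer goes through classification. Halfspaces can be learned
agnostically under every product distribution in time
$d^{\mathrm{poly}(1/\eps)}$ \cite{KKMS08,BOW10}. On the cube and in Gaussian
space the exponent is $1/\eps^2$ up to logarithms \cite{FKV,PSW26}, and
statistical query algorithms cannot do better \cite{DFTWW15,DKPZ21}. The methods
of omniprediction \cite{GHKRW23,OKK25,GT25} turn a learner for the level sets of
a class into one predictor which competes with the class at all thresholds. This
handles ranking criteria, with an exponent that is again a power of $1/\eps$. As
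far as we know, no smaller exponent was available for any of the criteria below
under general product distributions, not even for the AUC on the uniform cube.

We show that the detour through classification is exponentially wasteful in the
exponent. The table gives the exponent of $d$ for independent features, up to
constants, with $\ell=\log(N/\eps)$. The lower bounds hold for statistical query
algorithms, at the accuracies specified in Theorem \ref{thm:lower}.
\begin{center}
\begin{tabular}{lcc}
criterion & upper bound & lower bound\\ \hline
AUC & $\log(1/\eps)$ & $\log(1/\eps)$\\
best of $N$ & $\ell^5$ & $\log N$\\
DCG of a list of $N$ & $\ell^5$ & \\
precision at $k$ among $N$ & $(k+\ell)\,\ell^4$ & $k$\\
sharp cut-off at a fixed rate $u_0$ & $\eps^{-2}\log^5(1/\eps)$ & $\eps^{-2}$
\end{tabular}
\end{center}
For $\eps=1/d$ and $N=\mathrm{poly}(d)$, the first three costs are
quasi-polynomial in $d$, where the known route gives $\exp(d^{\Omega(1)})$. Thus
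attention to the top of the list is cheap. What is expensive is a sharp cut-off.

The mechanism is that a rank smooths itself. A classifier compares a score with a
fixed threshold. A ranking compares it with the scores of competitors drawn from
the same distribution, and their randomness damps exactly those frequencies which
have high degree. The main difficulty is to preserve this effect in the far tail,
where the best instances are, without any regularity of the features.

The criteria and assumptions are introduced in Section \ref{sec:crit}. Section
\ref{sec:main} contains the algorithm and the structural theorem behind it, and
Section \ref{sec:lower} the lower bounds. The one-dimensional result on which the
structural theorem rests is proved in the Appendix.

\section{Performance measures for the top of a list}\label{sec:crit}

\subsection{Criteria and profiles}

Let $(X,Y)$ be a random pair in $\RR^d\times\{-1,+1\}$. We write $\mu$ for the
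law of $X$, $\eta(x)=\PP\{Y=1\mid X=x\}$ and $p=\PP\{Y=1\}$. The function $\eta$
is arbitrary throughout. A prime denotes an independent copy. The letter $C$
stands for universal positive constants which may change from line to line.

A scoring function $s:\RR^d\to\RR$ sorts instances by decreasing score, and ties
are broken at random. With $U$ uniform on $(0,1)$ and independent of $(X,Y)$, the
\emph{depth} of $X$ in this ranking is
\[
T_s=\PP\{s(X')>s(X)\mid X\}+U\,\PP\{s(X')=s(X)\mid X\}.
\]
It is uniform on $(0,1)$. For a nonincreasing $g:[0,1]\to[0,1]$, set
\[
J_g(s)=\E[\eta(X)g(T_s)]=\E[\eta(X)\varphi_{g,s}(X)],\qquad
\varphi_{g,s}(x)=\E[g(T_s)\mid X=x].
\]
We call $\varphi_{g,s}$ the \emph{profile} of $s$. It is a nondecreasing function
of $s(x)$ with values in $[0,1]$. The following criteria are of this form.

\begin{itemize}
\item {\sc Precision at $k$.} Sort $N$ independent instances by $s$, and let
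$\Prec_{N,k}(s)$ be the expected proportion of positive labels among the first
$k$. Then
\[
\Prec_{N,k}=\frac Nk\,J_{g_{N,k}},\qquad g_{N,k}(t)=\PP\{\Bin(N-1,t)\le k-1\}.
\]
The profile is the probability that $x$ enters the top $k$. The case $k=1$ is
best-of-$N$ selection.

\item {\sc AUC.} Counting ties for one half, $\Prec_{2,1}=p^2+2p(1-p)\AUC$.

\item {\sc DCG.} Let $Y_{(j)}$ be the label in position $j$ of the sorted list.
The DCG, normalized by the total weight, is
$\sum_{j\le N}a_j\PP\{Y_{(j)}=1\}/\sum_{j\le N}a_j$ with $a_j=1/\log_2(1+j)$.

\item {\sc Sharp cut-off.} Write $J(s,u)=\PP\{Y=1,\ T_s\le u\}$. The error of
finding the best instances at rate $u_0$ in \cite{CV07} is
$L(s,u_0)=p+u_0-2J(s,u_0)$. Their local Wilcoxon criterion is $W(s,u_0)=J_g(s)/p$
with $g(t)=(1-t)\I\{t<u_0\}$.
\end{itemize}

\subsection{Distributions and scoring functions}

We work under either of two conditions on $\mu$ and on the benchmark class $\cS$.
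\begin{enumerate}
\item[(i)] The coordinates of $X$ are independent, with arbitrary unknown laws.
The class $\cS$ consists of all functions $s(x)=\sum_i s_i(x_i)$ such that, for
each $i$, the line can be split into at most $q$ intervals on each of which $s_i$
is monotone.
\item[(ii)] $X=Z+\sigma G$, where $0<\sigma\le1$, $G$ is standard Gaussian and
independent of $Z$, and $\PP\{|\langle w,X\rangle|>t\}\le2e^{-t^2/2}$ for all unit
vectors $w$ and all $t>0$. The class $\cS$ consists of all linear functions.
\end{enumerate}
We put $\sigma=1$ under (i) and $q=1$ under (ii). Condition (i) covers linear
functions with unrestricted weights, and all scorecards on features with $q$
categories. Condition (ii) allows dependent features. Smoothed distributions of
this kind were considered for classification in \cite{KM13}.

\section{Ranking in quasi-polynomial time}\label{sec:main}

\subsection{Main result}

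Running times count arithmetic operations and comparisons on real numbers.

\begin{theorem}\label{thm:main}
Assume (i) or (ii). Let $1\le k<N$ and $\eps,\delta\in(0,1/2)$, and set
\[
\ell=\log\frac{N}{\sigma\eps},\qquad D=C\sigma^{-2}(k+\ell)\,\ell^4 .
\]
There is an algorithm, with sample size and running time at most
$(dqN/(\sigma\eps))^{D}\log^2(1/\delta)$, which returns a scoring function
$\hat s$ such that, with probability at least $1-\delta$,
\[
\Prec_{N',k'}(\hat s)\ \ge\ \sup_{s\in\cS}\Prec_{N',k'}(s)-\eps
\qquad\text{for all }k'\le k\text{ and }k'<N'\le N .
\]
For $N=2$, which is the case of the AUC, one can take $D=C\sigma^{-2}\ell$.
\end{theorem}

\begin{corollary}\label{cor}
Assume (i) or (ii). The following hold with probability at least $1-\delta$.
\begin{enumerate}
\item[(a)] With $k=1$, the function $\hat s$ of Theorem \ref{thm:main} has a DCG
within $\eps$ of the best in $\cS$, on lists of any length up to $N$.
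\item[(b)] Let $\gamma\in(0,1]$ and
$D=C(\sigma\gamma)^{-2}\log^5(2/(\sigma\gamma\eps))$. In time
$(dq/(\sigma\gamma\eps))^{D}\log^2(1/\delta)$ one can find $\hat s$ with
\[
J(\hat s,(1+\gamma)u)\ \ge\ \sup_{s\in\cS}J(s,u)-\eps\qquad\text{for all }u\in(0,1).
\]
For $\gamma=\eps$, this $\hat s$ satisfies $J_g(\hat s)\ge\sup_{\cS}J_g-2\eps$ for
every nonincreasing $g:[0,1]\to[0,1]$.
\end{enumerate}
\end{corollary}

\begin{remark}{\sc (On the mass constraint)}
By (b), the best instances in the sense of \cite{CV07} can be found in
quasi-polynomial time once the constraint on their mass is relaxed by a fixed
factor, say $1.01$. The rate $u$ and the error $\eps$ may both be polynomially
small in $d$. The trade-off is similar in spirit to Daniely's approximation scheme
for classification on the sphere \cite{Dan15}.
\end{remark}

\begin{remark}{\sc (On the form of the output)}
The function $\hat s$ does not belong to $\cS$ in general. We use this freedom to
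compete for many criteria at once, although each may have its own maximizer in
$\cS$.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor}]
(a) Keep each instance of a list of $N$ independently with probability
$1-\theta$, and look at the best one kept. This gives
\[
(1-\theta)\sum_{j\le N}\theta^{j-1}\PP\{Y_{(j)}=1\}
=\sum_{n=1}^N\PP\{\Bin(N,1-\theta)=n\}\,\Prec_{n,1}(s),
\]
where $\Prec_{1,1}=p$. We have $1/\log(1+j)=\int_0^\infty(1+j)^{-t}dt$ and
$(1+j)^{-t}=\Gamma(t)^{-1}\int_0^\infty y^{t-1}e^{-(1+j)y}dy$. Hence $(a_j)$ is a
positive mixture of geometric sequences, and the DCG is a convex combination of
the $\Prec_{n,1}$, $n\le N$, with weights independent of $s$. The same argument
applies to any other such mixture, for instance $a_j=1/j$.

(b) Apply the theorem with accuracy $\eps/3$,
$k=\lceil C\gamma^{-2}\log(1/\eps)\rceil$ and $N=\lceil k/\eps\rceil+2$. The claim
is trivial if $u\le\eps$ or $(1+\gamma)u\ge1$. Otherwise let
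$N'-1=\lceil k/((1+\gamma/2)u)\rceil$. Chernoff's bounds give
\[
\I\{t\le u\}-\eps/3\le g_{N',k}(t)\le\I\{t\le(1+\gamma)u\}+\eps/3,
\]
and the claim follows. Finally, $u\mapsto J(\hat s,u)$ is $1$-Lipschitz, and every
$g$ is almost everywhere a mixture, of total mass at most one, of the functions
$\I\{t\le u\}$.
\end{proof}

\subsection{The structure of profiles}

A function of independent variables has \emph{degree} at most $D$ if it is a sum
of functions of at most $D$ variables each. We use the Efron--Stein decomposition
$f=\sum_If_I$ \cite[Section 8.3]{OD14}. Its terms are orthogonal, $f_I$ depends
only on the variables in $I$, and $\|f_I\|_\infty\le2^{|I|}\|f\|_\infty$. The
$L^2$ distance from $f$ to the functions of degree at most $D$ is the norm of
$f^{>D}=\sum_{|I|>D}f_I$.

\begin{theorem}\label{thm:structure}
Let $1\le k<N$, $\tau\in(0,1/2)$ and $\ell=\log(N/(\sigma\tau))$. Let
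$D=C\sigma^{-2}(k+\ell)\ell^4$, or $D=C\sigma^{-2}\ell$ if $N=2$. Let $\varphi$ be
the profile of $s$ for $g_{N,k}$.
\begin{enumerate}
\item[(a)] If the coordinates of $X$ are independent and $s$ is any additive
function, then $\|\varphi^{>D}\|_2\le\tau$.
\item[(b)] Under (ii), if $s=\langle w,\cdot\rangle$ with $|w|=1$, then $\varphi$
is within $\tau$ in $L^2(\mu)$ of a polynomial $\sum_{j\le D}b_js^j$ with
$\sum_j|b_j|\le e^D$.
\end{enumerate}
\end{theorem}

\begin{remark}{\sc (On the meaning of the bound)}
For Gaussian $X$ and $N=2$ the profile is a normal distribution function, and fast
approximation is no surprise. Part (a) requires no smoothness at all: the score
may be discrete, heavy-tailed, or spread over many scales. Nor does the case of
large $N$ follow from the case $N=2$. For continuous scores the best-of-$N$
profile is $F^{N-1}$, where $F$ is the profile for $N=2$, and approximating it by
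a polynomial in $F$ takes degree of order $\sqrt N$.
\end{remark}

The theorem is deduced from a statement about one real variable. Let
$S=\sum_jW_j$ be a finite sum of independent real random variables, and set
\[
v_j(\omega)=1-|\E e^{\ii\omega W_j}|^2,\qquad V(\omega)=\sum_jv_j(\omega).
\]
The quantity $V$ plays two roles. It controls the damping, since
$|\E e^{\ii\omega S}|\le e^{-V(\omega)/2}$. It also controls the degree of
$e^{\ii\omega S}$. Indeed, the mean and the centered part of $e^{\ii\omega W_j}$
have squared norms $1-v_j$ and $v_j$, so
$\sum_I2^{|I|}\|(e^{\ii\omega S})_I\|_2^2=\prod_j(1+v_j)$, and
\begin{equation}\label{eq:degree}
\|(e^{\ii\omega S})^{>D}\|_2\le2^{-D/2}e^{V(\omega)/2}.
\end{equation}

\begin{proposition}\label{prop:core}
Let $1\le k<N$, $\tau\in(0,1/2)$ and $\kappa=\tau/N^2$. Assume that
$\PP\{a\le|S-S'|\le aR\}\ge1-\kappa$ for some $a>0$ and $R\ge1$. Let $\varphi(S)$
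be the profile of the score $S$ for $g_{N,k}$, and let
$\lambda=\log(N/\tau)+\log\log(R/\kappa)$. There is a real-valued finite sum
$\Psi(z)=\sum_\omega c_\omega e^{\ii\omega z}$ such that
\[
\E(\Psi(S)-\varphi(S))^2\le16\tau,\qquad
\sum_\omega|c_\omega|\,e^{V(\omega)/2}\le e^\Lambda,
\]
where $\Lambda=C(k+\lambda)\lambda^4$ in general and $\Lambda=C\lambda$ if $N=2$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
We apply Proposition \ref{prop:core} with $\tau_1=\tau^2/144$ in place of $\tau$,
so $\kappa=\tau_1/N^2$.

\medskip
\noindent\emph{(a) Step 1: removing the dimension.} Let
$M=2\lceil C_0(k+\ell)\ell^4\rceil$, or $M=2\lceil C_0\ell\rceil$ if $N=2$, with
$C_0$ a large constant. As in the noise sensitivity arguments of
\cite{Per04,BOW10}, assign the coordinates independently and uniformly to $M$
blocks. When $\varphi$ is viewed as a function of the blocks, its component on a
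set of blocks is the sum of the $\varphi_I$ such that $I$ meets exactly those
blocks. A set $I$ with $|I|>M$ meets at least $(1-1/e)M$ blocks on average, hence
more than $M/2$ blocks with probability at least $1/4$. So $\|\varphi^{>M}\|_2^2$
is at most four times the expected squared distance from $\varphi$ to the
functions of degree $M/2$ in the blocks.

The score is a sum over blocks. It is therefore enough to prove that, for any
independent $W_1,\dots,W_M$, the profile of $\sum_jW_j$ is within $\tau/2$ of a
function of degree $M/2$ in the $W_j$.

\medskip
\noindent\emph{Step 2: bounding the number of scales.} Let $U=(U_0,\dots,U_M)$ be
uniform on $(0,1)^{M+1}$, and write $W_j=Q_j(U_j)$ with $Q_j$ nondecreasing. Write
$u\succ u'$ if $(\sum_{j\ge1}Q_j(u_j),u_0)$ is lexicographically larger for $u$
than for $u'$. This is the ranking with random tie-breaking. Let $\varphi_0(U)$ be
the conditional probability that $U$ is in the top $k$ of a list of $N$. The
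profile is $\E[\varphi_0\mid W_1,\dots,W_M]$. This conditioning increases neither
the degree nor the distances, so it suffices to approximate $\varphi_0$.

Split each axis into $n=\lceil(2M+3)/\kappa\rceil$ equal intervals, and let
$\bar u$ be the center of the cell containing $u$. The indicator of $u\succ u'$ is
nondecreasing in each of the $2M+2$ coordinates of $(u,1-u')$. Along each diagonal
line of cells it is therefore nonconstant on at most one cell. Such cells have
total measure at most $(2M+2)/n$. Also $\PP\{\bar U_0=\bar U_0'\}=1/n$. With
probability at least $1-\kappa$, then, $\bar U$ and $\bar U'$ are strictly ordered
in the same way as $U$ and $U'$.

Consider the linear system
\[
\sum_{j=0}^Mw_j(\bar u_j)-\sum_{j=0}^Mw_j(\bar u_j')\ge1
\qquad\text{for all centers }\bar u\succ\bar u' ,
\]
whose $n_1=(M+1)n$ unknowns are the values of the functions $w_j$. It is solved by
$w_0(t)=nt$ and, for $j\ge1$, $w_j$ equal to a common large multiple of $Q_j$. Its
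coefficients lie in $\{0,\pm1\}$. By Cramer's rule it has a basic solution with
entries at most $n_1!$ in absolute value, as in the classical bound on the weights
of threshold functions \cite{MTT61}. For this solution let
$S=\sum_{j=0}^Mw_j(\bar U_j)$. Then $S$ satisfies the assumption of Proposition
\ref{prop:core} with $a=1$ and $R=2(M+1)\,n_1!$. Its profile $\bar\varphi$
satisfies $\|\bar\varphi-\varphi_0\|_2^2\le N\kappa\le\tau_1$, by a union bound
over the $N-1$ comparisons.

\medskip
\noindent\emph{Step 3: truncation.} We have $\log\log(R/\kappa)\le C\log(M/\kappa)$,
so $\lambda\le C(\ell+\log C_0)$ and $\Lambda\le CM(\log C_0)^5/C_0$. By
\eqref{eq:degree},
\[
\|\Psi(S)^{>M/2}\|_2\le2^{-M/4}e^\Lambda\le\sqrt{\tau_1}
\]
if $C_0$ is large enough. The total error is at most
$(1+4+1)\sqrt{\tau_1}=\tau/2$.

\medskip
\noindent\emph{(b)} Let $S=\langle w,X\rangle$. The density of $S-S'$ is at most
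$1/(2\sigma\sqrt\pi)$ and its tails are subgaussian. Proposition \ref{prop:core}
thus applies with $a=\sigma\kappa/2$ and $R=C\sqrt{\log(1/\kappa)}/(\sigma\kappa)$,
so that $\lambda\le C\ell$. Put $V_0=2\Lambda+2\log(1/\tau_1)$ and
$M=\lceil2V_0\rceil$. Represent $S$ as the sum of $\langle w,Z\rangle$ and $M$
independent Gaussian variables of variance $\sigma^2/M$. Then
$V(\omega)\ge M(1-e^{-\sigma^2\omega^2/M})$.

Discarding the frequencies with $V(\omega)>V_0$ changes $\Psi$ by at most
$\tau_1$. The remaining ones satisfy $\sigma^2\omega^2\le2V_0$. Replace each
$e^{\ii\omega S}$ by its Taylor polynomial of degree $D-1$, with $D$ an integer.
Since $\E S^{2D}\le2^{D+1}D!$, the remainder has $L^2$ norm at most
\[
\frac{|\omega|^D(\E S^{2D})^{1/2}}{D!}\le\sqrt2\,\Bigl(\frac{2e\omega^2}{D}\Bigr)^{D/2}
\le\sqrt2\cdot2^{-D}
\]
for $D\ge C\sigma^{-2}V_0$. The total error is at most
$4\sqrt{\tau_1}+\tau_1+\sqrt2\,e^\Lambda2^{-D}\le\tau$. The absolute values of the
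coefficients sum to at most $e^{\Lambda+\max|\omega|}\le e^D$. It remains to take
real parts.
\end{proof}

\subsection{From profiles to an algorithm}

Regressing the labels on functions of low degree is not enough, because the
profile of the fitted function need not have low degree. Calibration repairs this.
The second and third steps below are the calibrated multiaccuracy method of
Gopalan et al.\ \cite{GHKRW23}, adapted to ranks.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\tau=\eps/(6N)$, and let $D$ be the corresponding degree in Theorem
\ref{thm:structure}. It is valid for all the pairs $(N',k')$ under consideration.

\medskip
\noindent\emph{Step 1: features.} We construct a family $\cF$ of at most
$K=(dqN/(\sigma\eps))^{CD}$ functions with values in $[-1,1]$, with the following
property. Each profile $\varphi$ of an element of $\cS$ is within $3\tau$ in
$L^1(\mu)$ of a linear combination of $\cF$ whose coefficients have $\ell_1$ norm
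at most $K$.

Under (i), let $\gamma=\tau/(dq)$. On each axis take $\lceil2/\gamma\rceil$ equally
spaced empirical quantiles from a sample of size $C\gamma^{-2}\log(d/\delta)$. Call
\emph{cells} these points and the open intervals which they delimit. By the
Dvoretzky--Kiefer--Wolfowitz inequality, all these intervals have mass at most
$\gamma$ with probability at least $1-\delta/2$. Let $\cF$ consist of the products
of at most $D$ indicators of cells.

Let $\Pi_i$ be the operator which averages over the cell of the $i$-th coordinate,
and $\Pi=\Pi_1\cdots\Pi_d$. As a function of $x_i$, the profile has total
variation at most $2q$, so $\|\varphi-\Pi_i\varphi\|_1\le2q\gamma$. The $\Pi_i$
are contractions of $L^1$, so $\|\varphi-\Pi\varphi\|_1\le2\tau$. Hence
$\sum_{|I|\le D}\Pi\varphi_I$ is within $3\tau$ of $\varphi$. It is a combination
of $\cF$ with coefficients bounded by $2^D$.

Under (ii), let $\rho=\sqrt{2\log(2d/\tau)}$, so that
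$\PP\{\|X\|_\infty>\rho\}\le\tau$. Let $\cF$ consist of the monomials of degree at
most $D$ in $x/\rho$, multiplied by $\I\{\|x\|_\infty\le\rho\}$. Expanding the
polynomial of Theorem \ref{thm:structure}(b) gives error at most $2\tau$ and
$\ell_1$ norm at most $(e\rho\sqrt d)^D$. The score $s=0$ has a constant profile
and is covered as well.

\medskip
\noindent\emph{Step 2: fitting.} Let $\alpha=\eps/(2N(K+1))$ and
$n=\lceil16/\alpha^2\rceil$. We find $\hat s$ with values in
$\{0,1/n,\dots,1\}$ such that
\begin{equation}\label{eq:cal}
|\E[(\eta-\hat s)f]|\le\alpha\quad\text{for all }f\in\cF\text{ and all }
f=h\circ\hat s\text{ with }|h|\le1 .
\end{equation}
Start from $\hat s=0$. In each round, draw a fresh sample of size
$C\alpha^{-2}(n+\log(K/(\alpha\delta)))$. Use it to estimate
$\E[(\I\{Y=1\}-\hat s)f]$ for all $f\in\pm\cF$ and all $f=h\circ\hat s$ with $h$
valued in $\{\pm1\}$. The best $h$ is read off from the signs of the empirical
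residuals on the level sets of $\hat s$. By Hoeffding's inequality, with
probability at least $1-\delta/2$, all the estimates in the first $8/\alpha^2+1$
rounds are accurate to within $\alpha/4$.

If no estimate exceeds $3\alpha/4$, stop: then \eqref{eq:cal} holds. Otherwise
take an $f$ whose estimate does, replace $\hat s$ by $\hat s+\alpha f/2$, clip to
$[0,1]$ and round to the grid. The update lowers $\E(\eta-\hat s)^2$ by at least
$\alpha^2/4$, clipping does not raise it, and rounding raises it by at most $1/n$.
So there are at most $8/\alpha^2$ updates. The total cost is at most
$K^C\log^2(1/\delta)$, which is the announced bound after adjusting the constant
in $D$.

\medskip
\noindent\emph{Step 3: comparison.} Fix $s\in\cS$ and $g=g_{N',k'}$. The variables
$g(T_{\hat s})$ and $g(T_s)$ have the same law, and the first is ordered like
$\hat s(X)$. The rearrangement inequality gives
$\E[\hat s\,\varphi_{g,\hat s}]\ge\E[\hat s\,\varphi_{g,s}]$. Since
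$\varphi_{g,\hat s}$ is a function of $\hat s$, \eqref{eq:cal} and Step 1 yield
\[
J_g(\hat s)\ge\E[\hat s\,\varphi_{g,\hat s}]-\alpha
\ge\E[\hat s\,\varphi_{g,s}]-\alpha
\ge J_g(s)-(K+1)\alpha-3\tau=J_g(s)-\eps/N .
\]
Multiplying by $N'/k'\le N$ completes the proof.
\end{proof}

\section{The price of a sharp cut-off}\label{sec:lower}

We now check that the exponents above reflect real obstacles. A \emph{statistical
query} algorithm \cite{Kea98} sees the distribution only through expectations
$\E\psi(X,Y)$, for functions $|\psi|\le1$ of its choice, each given up to an
adversarial error $\xi\le1$. Its \emph{cost} is the number of queries times
$\xi^{-2}$. When $\mu$ is known, the algorithm of Theorem \ref{thm:main} can be
run in this model. The proof below hides a parity in the labels, following
\cite{BFJKMR94,KKMS08}.

\begin{theorem}\label{thm:lower}
Consider a statistical query algorithm which knows $\mu$ and, for every $\eta$,
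returns with probability at least $2/3$ a scoring function that matches the best
linear one to the accuracy listed below. If $n\ge C$ and $d\ge n^2$, there is a
$\mu$ for which its cost is at least $d^{n/C}$.
\begin{enumerate}
\item[(a)] $\Prec_{N,k}$ with $N\ge2k$, accuracy $1/(8\sqrt k)$: $n=k$.
\item[(b)] $\Prec_{N,1}$, accuracy $1/32$: $n=\log N$.
\item[(c)] $\AUC$, accuracy $\eps$: $n=\log(1/\eps)$.
\item[(d)] $L(\cdot,u_0)$ or $W(\cdot,u_0)$ with $u_0\le1/4$, accuracy $\eps$:
$n=(u_0/\eps)^2$.
\item[(e)] $\AUC$, accuracy $\eps$, without conditions (i) and (ii):
$n=1/\eps^2$.
\end{enumerate}
In (a)--(d), $\mu$ is a product distribution with binary coordinates.
\end{theorem}

\begin{remark}{\sc (On the choice of a criterion)}
By (d), the local criteria $L$ and $W$ of \cite{CV07} are as hard as
classification, whereas the DCG is not. By (b) and (c), quasi-polynomial time
cannot be improved to polynomial time, either in $N$ or in $1/\eps$. By (e), some
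assumption on $\mu$ is needed for the separation. We do not know the right power
of $\ell$ in Theorem \ref{thm:main} for large $N$.
\end{remark}

\begin{lemma}\label{lem:sq}
Let $(\chi_I)_{I\in\cI}$ be orthogonal in $L^2(\mu)$, with $|\chi_I|\le1$, and let
$\eta_I=1/2+\chi_I/4$. Suppose that for each $I$ some linear $s$ has
$\E[\chi_I\varphi_{g,s}]\ge2\theta>0$, and that
\[
A:=\theta^{-2}\max_I\|\chi_I\|_2^2\int_0^1g\ \le\ |\cI|/3 .
\]
Then matching the best linear $J_g$ to accuracy $\theta/4$ costs at least $|\cI|$.
\end{lemma}

\begin{proof}
Under $\eta_I$ we have $J_g(s)=\frac12\int g+\frac14\E[\chi_I\varphi_{g,s}]$. So
success requires $\E[\chi_I\varphi_{g,\hat s}]\ge\theta$. Since
$\|\varphi_{g,\hat s}\|_2^2\le\int g$, Bessel's inequality shows that a given
$\hat s$ succeeds for at most $A$ indices.

Answer each query with its value under $\eta\equiv1/2$ whenever this is allowed.
The true value differs from it by $\frac14\E[\chi_I(\psi(X,1)-\psi(X,-1))]$. By
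Bessel's inequality again, this exceeds $\xi$ in absolute value for at most
$1/(4\xi^2)$ indices. For each value of its internal randomness, the algorithm
therefore succeeds for at most $A+\mathrm{cost}/4$ indices. On average it must
succeed for at least $2|\cI|/3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $u\le1/2$. Let $X_0\in\{0,1\}$ have mean $2u$, and let $X_1,\dots,X_{d-1}$ be
uniform signs, all independent. For subsets $I\subset\{1,\dots,d-1\}$ of size $j$,
set
\[
\chi_I(x)=x_0\prod_{i\in I}x_i,\qquad s_I(x)=3jx_0+\sum_{i\in I}x_i .
\]
These $\chi_I$ are centered, so $p=1/2$. In every case we shall have
$n/C\le j\le2n$ and $A\le e^{Cn}$. Then $|\cI|=\binom{d-1}{j}\ge d^{j/3}\ge3A$ for
$n$ large, and Lemma \ref{lem:sq} applies. Except in (b), $j$ is the largest
integer congruent to $1$ modulo $4$ which satisfies the stated bound.

Let $c(t)=\E[\chi_I\I\{T_{s_I}\le t\}]$. This function is $1$-Lipschitz, vanishes
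for $t\ge2u$, and is linear between the depths which separate consecutive values
of $s_I$. The identity $\sum_{i\le h}(-1)^i\binom ji=(-1)^h\binom{j-1}h$ gives its
values at these depths, and shows that
\[
\max_t|c(t)|=c(u)=u\,m_j,\qquad
m_j:=2^{1-j}\binom{j-1}{(j-1)/2}\ge\frac1{\sqrt{2j}} .
\]

(a) Take $u=k/N$ and $j\le k/8$. We have $g_{N,k}(t)=\PP\{\beta>t\}$, where $\beta$
has the Beta$(k,N-k)$ law, with mean $u$ and variance at most $u^2/k$. So
$\E[\chi_I\varphi]=\E c(\beta)\ge um_j-u/\sqrt k\ge u/\sqrt k$. Take
$\theta=u/(2\sqrt k)$; then $A=8k$.

(b) Take $u=1/2$ and $j=\lfloor\log_2N\rfloor$. With probability at least $1-1/e$
the list contains an instance equal to $+1$ on all of $I$, and then the winner has
$\chi_I=1$. So $N\E[\chi_I\varphi]\ge1-2/e\ge1/4$. Take $\theta=1/(8N)$; then
$A=64N$.

(c) Take $u=1/2$, $j\le\log(1/\eps)$ and $g(t)=1-t$, so that $\AUC=4J_g-1/2$. The
profile is $\frac12+\frac12\E_R\,\mathrm{sgn}(\sum_{i\in R}x_i)$, where $R$, the
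set of coordinates in which the competitor differs from $x$, is a uniform subset
of $I$. Only $R=I$ correlates with $\chi_I$, so $\E[\chi_I\varphi]=2^{-j-1}m_j$.
Take $\theta=2^{-j-2}m_j$, which exceeds $\eps$ for $n$ large.

(d) Take $u=u_0$ and $j\le n/128$. For $L$ we have $\E[\chi_I\varphi]=c(u)=um_j$.
For $W$,
\[
\E[\chi_I\varphi]=(1-u)c(u)+\int_0^uc\ \ge\ (1-2u)um_j\ \ge\ um_j/2 .
\]
Up to a constant, both criteria equal $\pm2J_g$. Take $\theta=um_j/4$; then
$\theta/2\ge\eps$ and $A\le Cj$.

(e) Take $j\le n/512$. Let $\mu$ be the equal mixture of the distribution in (c)
and a point mass at the origin, and use the score $\sum_{i\in I}x_i$. Away from
the origin, its profile is the average of the profile in (c) and of
$\I\{\sum_{i\in I}x_i>0\}$. So $\E[\chi_I\varphi]\ge m_j/8$. Take
$\theta=m_j/16\ge\eps$; then $A\le Cj$.
\end{proof}

\section*{Appendix -- Proof of Proposition \ref{prop:core}}

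Only the upper tail of the competitor's score matters. Cutting its law at a
threshold, however, would destroy the decay of its characteristic function. Lemma
\ref{lem:local} shows that the tail can be enlarged, by a constant factor in
probability, so that the decay is restored with an exponentially small error. It
amplifies the following weak estimate.

\begin{lemma}\label{lem:weak}
If $H$ is a half-line or the whole line, then
$|\E[e^{\ii\omega S}\I\{S\in H\}]|\le5/\sqrt{V(\omega)}$.
\end{lemma}

\begin{proof}
With independent uniform signs $\zeta_j$, the variable $S$ has the law of
$\sum_j(W_j+W_j')/2+\sum_j\zeta_j(W_j-W_j')/2$. Condition on the $W_j$ and $W_j'$.
Put $\theta_j=\omega(W_j-W_j')/2$ and $\phi=\exp(\ii\sum_j\zeta_j\theta_j)$, and
let $f$ be the indicator of $\{S\in H\}$, as a function of the signs.

Fix $j$ and write $f=f_0+\zeta_jf_1$ and
$\phi=\phi_0(\cos\theta_j+\ii\zeta_j\sin\theta_j)$, where $f_0,f_1,\phi_0$ do not
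depend on $\zeta_j$. Expanding gives
\[
\cos\theta_j\,\E[\zeta_j\phi f]-\ii\sin\theta_j\,\E[\phi f]=\E[\phi_0f_1].
\]
As $f$ is monotone in $\zeta_j$, the function $f_1$ has constant sign, and
$|\E[\phi_0f_1]|\le|\E[\zeta_jf]|$. Therefore
\[
|\sin\theta_j|\,|\E[\phi f]|\le|\E[\zeta_j\phi f]|+|\E[\zeta_jf]| .
\]
Take the $\ell_2$ norm over $j$ and use Bessel's inequality. With
$\Sigma=\sum_j\sin^2\theta_j$, we get $\sqrt\Sigma\,|\E[\phi f]|\le1+1/2$.

Now remove the conditioning. The variable $\Sigma$ is a sum of independent terms
in $[0,1]$ and has mean $V/2$. By Chebyshev's inequality,
$\PP\{\Sigma<V/4\}\le8/V$. The quantity to be bounded is thus at most
$\min(1,\,3/\sqrt V+8/V)\le5/\sqrt V$.
\end{proof}

\begin{lemma}\label{lem:local}
Let $A=\{S\ge z_0\}$ and let $m\ge1$ be an integer. On an extension of the
probability space there is an event $\tilde A\supset A$ such that
$\PP(\tilde A)\le e\,\PP(A)$ and
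\[
|\E[e^{\ii\omega S}\I_{\tilde A}]|\le2e^{-m}
\qquad\text{whenever }V(\omega)\ge2\cdot10^4m^3 .
\]
\end{lemma}

\begin{proof}
Assign the summands independently and uniformly to $m$ groups, and condition on
the assignment. Let $Z_1,\dots,Z_m$ be the sums within the groups, and
$V_1,\dots,V_m$ the corresponding parts of $V$. By the randomized quantile
transform, we can write $Z_j=Q_j(E_j)$, where the $Q_j$ are nondecreasing and the
$E_j$ are independent standard exponential variables. Define
\[
K_j=\lceil mE_j\rceil,\qquad
\tilde A=\Bigl\{\sum_{j\le m}Q_j(K_j/m)\ge z_0\Bigr\}.
\]
Then $A\subset\tilde A\subset\{\sum_jQ_j(E_j+1/m)\ge z_0\}$. By the lack of memory
of the exponential law, the last event has probability
$\PP\{A\mid\min_jE_j>1/m\}\le e\,\PP(A)$.

Since $\tilde A$ depends only on $(K_1,\dots,K_m)$, independence gives
\[
|\E[e^{\ii\omega S}\I_{\tilde A}]|\le\prod_{j\le m}\ \sum_{n\ge1}
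\bigl|\E[e^{\ii\omega Z_j}\I\{K_j=n\}]\bigr| .
\]
For each $t\ge0$, the function $\PP\{E_j>t\mid Z_j\}$ is a convex combination of
indicators to which Lemma \ref{lem:weak} applies. Each term of the inner sum is
therefore at most $10/\sqrt{V_j(\omega)}$. The terms with $n>2m$ add up to at most
$\PP\{E_j>2\}=e^{-2}$. If $V_j(\omega)\ge10^4m^2$, the $j$-th factor is at most
$1/5+e^{-2}\le e^{-1}$.

Finally, over the random assignment, $V_j(\omega)$ is a sum of independent terms
in $[0,1]$ with mean $V(\omega)/m\ge2\cdot10^4m^2$. By Chernoff's bound, the
probability that some $V_j(\omega)$ is below $10^4m^2$ is at most
$me^{-2500m^2}\le e^{-m}$.
\end{proof}

\begin{lemma}\label{lem:poly}
Let $0<b\le1$, $\lambda\ge\log(N/\tau)$ and $Nb\le C(k+\lambda)$. There is a
polynomial $P$ of degree $r\le C\sqrt{(k+\lambda)\lambda}$ such that
$|P(y)-g_{N,k}(by)|\le\tau$ on $[0,1]$, and whose coefficients have $\ell_1$ norm
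at most $C^r$.
\end{lemma}

\begin{proof}
For complex $t$ we have $|g_{N,k}(t)|\le(|t|+|1-t|)^{N}$. Let
$y=(1+\cos(\alpha+\ii\theta))/2$ with $\alpha$ real and $0\le\theta\le1$. Then
$|y|+|1-y|=\cosh\theta$, so
\[
|by|+|1-by|\le1+b(\cosh\theta-1)\le e^{b\theta^2}.
\]
Expand $g_{N,k}(by)$ in Chebyshev polynomials of $2y-1$. The $j$-th coefficient is
at most twice the maximum over the above ellipse times $e^{-j\theta}$
\cite[Theorem 8.1]{Tre13}, hence at most $2\exp(Nb\theta^2-j\theta)$. With
$\theta=\sqrt{\lambda/(k+\lambda)}\ge1/N$, the coefficients beyond $r$ sum to at
most $2N\exp(C\lambda-r\theta)$, which is below $\tau$ for the stated $r$. With
$\theta=0$, all coefficients are at most $2$. The $j$-th Chebyshev polynomial has
coefficients of $\ell_1$ norm at most $3^j$, which gives the last claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:core}]
By rescaling we may assume $a=1$. Write $g=g_{N,k}$, which is $N$-Lipschitz, and
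$\bar F(z)=\PP\{S>z\}$. Since $\PP\{S=S'\}\le\kappa$,
\begin{equation}\label{eq:ties}
\E|\varphi(S)-g(\bar F(S))|\le N\kappa .
\end{equation}
For a trigonometric sum, $\|\cdot\|_*$ denotes the $\ell_1$ norm of the
coefficients. This norm is submultiplicative.

\medskip
\noindent\emph{Step 1: the step function.} Consider the function of period $4R$
equal to $1$ on $(0,2R)$ and to $0$ on $(-2R,0)$. Let
$H(y)=\sum_\omega h_\omega e^{\ii\omega y}$ be its Fej\'er mean of order
$n=\lceil2R/\kappa\rceil$. The Fej\'er kernel is nonnegative and has mass at most
$2R/n$ outside $[-1,1]$ within a period. So $0\le H\le1$, and
$|H(y)-\I\{y>0\}|\le\kappa$ for $1\le|y|\le R$. The $j$-th Fourier coefficient is
$O(1/|j|)$, so $\|H\|_*\le B:=C\log(R/\kappa)$.

For an event $\tilde A$ to be chosen, set
\[
f(z)=\PP(\tilde A\cap\{S>z\}),\qquad
t(z)=\E[\I_{\tilde A}H(S-z)]
=\sum_\omega h_\omega\,\E[\I_{\tilde A}e^{\ii\omega S}]\,e^{-\ii\omega z}.
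\]
Then $0\le t\le\PP(\tilde A)$ and
\begin{equation}\label{eq:step}
\E|t(S)-f(S)|\le\E|H(S-S')-\I\{S>S'\}|\le2\kappa .
\end{equation}
If $N=2$, take for $\tilde A$ the whole space and $\Psi=1-t$. Then
$\E|\Psi(S)-\varphi(S)|\le4\kappa$ and $|\Psi-\varphi|\le1$. Since
$|\E e^{\ii\omega S}|\le e^{-V(\omega)/2}$, we get
$\sum|c_\omega|e^{V(\omega)/2}\le1+B$. This settles the case $N=2$.

\medskip
\noindent\emph{Step 2: localization.} Let $m=\lceil\log(NB/\tau)\rceil\le C\lambda$
and
\[
u=\frac{2k+8\log(1/\tau)}{N-1},\qquad b=\min(1,6u),
\]
so that $Nb\le C(k+\lambda)$. We choose $\tilde A$ such that
\begin{equation}\label{eq:loc}
\PP(\tilde A)\le b,\qquad|g\circ f-g\circ\bar F|\le\tau,\qquad
|\E[\I_{\tilde A}e^{\ii\omega S}]|\le2e^{-m}\ \text{ if }V(\omega)\ge2\cdot10^4m^3 .
\end{equation}
If $u\ge1/6$, the whole space will do. Otherwise let
$z_0=\inf\{z:\bar F(z)\le u\}$ and $A=\{S\ge z_0\}$. Every atom of $S$ has mass at
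most $\sqrt\kappa\le u$, so $u\le\PP(A)\le2u$. Take $\tilde A$ from Lemma
\ref{lem:local}. The first and third properties follow. For the second, note that
$f(z)=\bar F(z)$ if $z\ge z_0$. If $z<z_0$, both $f(z)$ and $\bar F(z)$ are at
least $u$, and $g(u)\le\tau$ by Chernoff's bound.

\medskip
\noindent\emph{Step 3: removing high frequencies.} Let $t_0$ be obtained from $t$
by deleting the frequencies with $V(\omega)\ge2\cdot10^4m^3$. It is real-valued
because $V$ is even. We have $\|t_0\|_*\le Bb$ and, by \eqref{eq:loc},
$|t-t_0|\le2Be^{-m}\le\xi:=2\tau/N$. The trigonometric sum
\[
y=\frac{t_0+\xi}{b+2\xi}
\]
thus takes values in $[0,1]$, and it satisfies $|by-t|\le2\xi$ and
$\|y\|_*\le B+1$.

\medskip
\noindent\emph{Step 4: composition.} Let $\Psi=P\circ y$, with $P$ from Lemma
\ref{lem:poly}. Compare successively $\Psi$, $g(by)$, $g(t)$, $g(f)$, $g(\bar F)$
and $\varphi$. By \eqref{eq:ties}, \eqref{eq:step} and \eqref{eq:loc},
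\[
\E|\Psi(S)-\varphi(S)|\le\tau+2N\xi+2N\kappa+\tau+N\kappa\le8\tau .
\]
As $|\Psi-\varphi|\le2$, the mean squared error is at most $16\tau$.

We have $\|\Psi\|_*\le(CB)^r$, and each frequency of $\Psi$ is a sum of at most
$r$ frequencies of $y$. The function $\sqrt V$ is subadditive, by Minkowski's
inequality and the formula
\[
V(\omega)=\tfrac12\sum_j\E\bigl|e^{\ii\omega(W_j-W_j')}-1\bigr|^2 .
\]
Hence $V(\omega)\le Cr^2m^3$ for every frequency of $\Psi$, and
\[
\log\sum_\omega|c_\omega|e^{V(\omega)/2}\le r\log(CB)+Cr^2m^3
\le C(k+\lambda)\lambda^4 .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BOW10} E.~Blais, R.~O'Donnell and K.~Wimmer. Polynomial regression under
arbitrary product distributions. \emph{Machine Learning}, 80, 2010.

\bibitem{BFJKMR94} A.~Blum, M.~Furst, J.~Jackson, M.~Kearns, Y.~Mansour and
S.~Rudich. Weakly learning DNF and characterizing statistical query learning using
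Fourier analysis. In \emph{STOC}, 1994.

\bibitem{CLV21} S.~Cl\'emen\c{c}on, M.~Limnios and N.~Vayatis. Concentration
inequalities for two-sample rank processes with application to bipartite ranking.
arXiv:2104.02943, 2021.

\bibitem{CLV08} S.~Cl\'emen\c{c}on, G.~Lugosi and N.~Vayatis. Ranking and
empirical minimization of $U$-statistics. \emph{Annals of Statistics}, 36, 2008.

\bibitem{CV07} S.~Cl\'emen\c{c}on and N.~Vayatis. Ranking the best instances.
\emph{Journal of Machine Learning Research}, 8, 2007. arXiv:math/0611133.

\bibitem{DFTWW15} D.~Dachman-Soled, V.~Feldman, L.-Y.~Tan, A.~Wan and K.~Wimmer.
Approximate resilience, monotonicity, and the complexity of agnostic learning. In
\emph{SODA}, 2015.

\bibitem{Dan15} A.~Daniely. A PTAS for agnostically learning halfspaces. In
\emph{COLT}, 2015.

\bibitem{DKPZ21} I.~Diakonikolas, D.~M.~Kane, T.~Pittas and N.~Zarifis. The
optimality of polynomial regression for agnostic learning under Gaussian
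marginals. arXiv:2102.04401, 2021.

\bibitem{FKV} V.~Feldman, P.~Kothari and J.~Vondr\'ak. Tight bounds on $\ell_1$
approximation and learning of self-bounding functions. arXiv:1404.4702.

\bibitem{GT25} I.~Gibbs and R.~J.~Tibshirani. Sample-efficient omniprediction for
proper losses. arXiv:2510.12769, 2025.

\bibitem{GHKRW23} P.~Gopalan, L.~Hu, M.~P.~Kim, O.~Reingold and U.~Wieder. Loss
minimization through the lens of outcome indistinguishability. In \emph{ITCS},
2023. arXiv:2210.08649.

\bibitem{JK00} K.~J\"arvelin and J.~Kek\"al\"ainen. IR evaluation methods for
retrieving highly relevant documents. In \emph{SIGIR}, 2000.

\bibitem{KKMS08} A.~T.~Kalai, A.~R.~Klivans, Y.~Mansour and R.~A.~Servedio.
Agnostically learning halfspaces. \emph{SIAM Journal on Computing}, 37, 2008.

\bibitem{Kea98} M.~Kearns. Efficient noise-tolerant learning from statistical
queries. \emph{Journal of the ACM}, 45, 1998.

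\bibitem{KM13} A.~Klivans and R.~Meka. Moment-matching polynomials.
arXiv:1301.0820, 2013.

\bibitem{MTT61} S.~Muroga, I.~Toda and S.~Takasu. Theory of majority decision
elements. \emph{Journal of the Franklin Institute}, 271, 1961.

\bibitem{OD14} R.~O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge
University Press, 2014.

\bibitem{OKK25} P.~Okoroafor, R.~Kleinberg and M.~P.~Kim. Near-optimal algorithms
for omniprediction. arXiv:2501.17205, 2025.

\bibitem{Per04} Y.~Peres. Noise stability of weighted majority.
arXiv:math/0412377, 2004.

\bibitem{PSW26} L.~Pesenti, L.~Slot and M.~Wiedmer. Agnostic learning in (almost)
optimal time via Gaussian surface area. arXiv:2603.06027, 2026.

\bibitem{Rud09} C.~Rudin. The P-norm push: a simple convex ranking algorithm that
concentrates at the top of the list. \emph{Journal of Machine Learning Research},
10, 2009.

\bibitem{Tre13} L.~N.~Trefethen. \emph{Approximation Theory and Approximation
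Practice}. SIAM, 2013.

\end{thebibliography}
\end{document}
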